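\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Borg-Type Theorems]{Three-Site Borg-Type Theorems and Their Sharp Stability for Matrix-Valued Jacobi Operators}
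\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=AS^++A^-S^-+B$ be a self-adjoint Jacobi operator with $m\times m$ matrix-valued coefficients and spectrum in $[E_-,E_+]$. Clark, Gesztesy, and Renger showed that $A$ and $B$ are constant multiples of the identity if the diagonal Green's matrix of $H$ is purely imaginary on this interval at every site of $\bbZ$. We prove that any three sites suffice and that two sites never do.

We also prove stability in operator norm, with optimal exponents. The distance from $H$ to the constant operator is controlled by the $\alpha$th power of the $L^1$-deviation of the phase of the Green's matrix from $\pi/2$. For data on a finite set of at least three sites one has $\alpha=1/2$, except that $\alpha=2/3$ if $m=1$ and the differences of the sites have greatest common divisor one. For data at all sites, $\alpha=1$. The proofs rest on trace formulas and a Sylvester equation for the Weyl--Titchmarsh matrices. The latter also shows that the two usual notions of reflectionless matrix-valued coefficients agree on arbitrary Borel sets.
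\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A Borg-type theorem says that a reflectionless operator without spectral gaps has constant coefficients. For matrix-valued Jacobi operators the known theorem imposes an exact condition at every site of the lattice. In this paper we determine at how many sites the condition is needed, and how far the operator can be from a constant one when the condition holds only approximately.

We first indicate some background literature. Weyl--Titchmarsh theory for matrix-valued Jacobi operators is developed in \cite{CGR05} and \cite{GKM02}, the associated orthogonal polynomials in \cite{DPS08}, and matrix-valued Herglotz functions in \cite{GT00}. For the scalar theory we refer to \cite{Te00}. Reflectionless matrix-valued operators have recently been studied as limit points of operators with absolutely continuous spectrum in \cite{Ac26} and \cite{CF26}.

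We consider bounded self-adjoint operators in $\ell^2(\bbZ)^m$, $m\in\bbN$, of the form
\begin{equation}\label{1.1}
H=AS^++A^-S^-+B.
\end{equation}
Here $S^\pm f=f^\pm=f(\,\cdot\pm1)$, and $A(k)>0$ and $B(k)=B(k)^*$ are $m\times m$ matrices. We write $I$ for the identity matrix. The diagonal Green's matrix and its phase are
\[
g(z,k)=(H-z)^{-1}(k,k),\qquad \Xi(\lambda,k)=\pi^{-1}\Im(\ln(g(\lambda+i0,k))).
\]
Given $E_-<E_+$, the constant operator with spectrum $[E_-,E_+]$ is
\[
H_0=\tfrac14(E_+-E_-)(S^++S^-)+\tfrac12(E_-+E_+).
\]

Borg \cite{Bo46} proved that a periodic Schr\"odinger operator without gaps has a constant potential. The analog for periodic Jacobi operators is due to Flaschka \cite{Fl75}, and Teschl \cite{Te98} extended it to the reflectionless case. Matrix-valued Schr\"odinger operators were treated in \cite{De95} and \cite{CGHL00}. Our point of departure is the following result of Clark, Gesztesy, and Renger.

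\begin{theorem}[{\cite[Theorem 4.7]{CGR05}}]\label{t1.1}
Suppose that $\sigma(H)=[E_-,E_+]$ and that for all $k\in\bbZ$, $\Xi(\lambda,k)=\frac12I$ for a.e.\ $\lambda\in[E_-,E_+]$. Then $H=H_0$.
\end{theorem}

Korotyaev and Kutsenko \cite{KK09} gave another proof in the periodic case, together with uniqueness theorems in terms of Floquet eigenvalues. For $m=1$ more is known. Remling \cite{Re11} traded the spectral hypothesis for knowledge of one coefficient. Golinskii \cite{Go17} bounded the oscillation of periodic coefficients in terms of the period and the longest gap. By work of Gesztesy, Krishna, and Teschl \cite{GKT96} and of Sodin and Yuditskii \cite{SY97}, the scalar reflectionless condition need only be checked at three consecutive sites (cf.\ \cite[Theorem 1.2]{BRS10}).

To state our principal result we measure the failure of the hypothesis of Theorem~\ref{t1.1} on a set of sites $\Lambda\subseteq\bbZ$ by
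\begin{equation}\label{1.2}
\ve(k)=\int_{E_-}^{E_+}d\lambda\,\big\|\Xi(\lambda,k)-\tfrac12I\big\|,\qquad
\ve_\Lambda=\sup_{k\in\Lambda}\ve(k).
\end{equation}
For finite $\Lambda$ we put
\begin{equation}\label{1.3}
\alpha(m,\Lambda)=\begin{cases}2/3&\text{if $m=1$ and }\gcd\{k-k'\,|\,k,k'\in\Lambda\}=1,\\
1/2&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{t1.2}
Suppose that $\sigma(H)\subseteq[E_-,E_+]$. \\
$(i)$ If $\ve(k)=0$ at three distinct sites $k$, then $H=H_0$. For any two sites there is an operator $H\neq H_0$ with $\sigma(H)=[E_-,E_+]$ and $\ve(k)=0$ at both of them. \\
$(ii)$ If $\Lambda$ is finite and contains at least three sites, then, with $\alpha=\alpha(m,\Lambda)$,
\[
\|H-H_0\|\leq C(m,\Lambda)\,(E_+-E_-)^{1-\alpha}\,\ve_\Lambda^{\alpha}.
\]
$(iii)$ One has $\|H-H_0\|\leq C(m)\,\ve_\bbZ$. \\
$(iv)$ The exponent in $(ii)$ cannot be increased for any $m$ and $\Lambda$, and the exponent $1$ in $(iii)$ cannot be increased for any $m$.
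\end{theorem}

In $(ii)$, data at three sites control the coefficients uniformly on the entire lattice. In $(iii)$, the assumption on $\sigma(H)$ can be removed if the deviation of $\Xi$ is integrated over $\bbR$ (Theorem~\ref{t5.4}). In view of \cite{GKT96} and \cite{SY97}, we claim no novelty for the uniqueness assertion in $(i)$ when $m=1$. The quantitative assertions appear to be new even in that case. We do not know whether the constants can be chosen independently of $m$.

For $m=1$, three sites give three linear equations for the real part of the Weyl--Titchmarsh matrix of $H$, a real symmetric $2\times2$ matrix. For $m\geq2$ they give only $3m^2$ equations for $4m^2$ real unknowns. We combine these equations with a quadratic identity to obtain a Sylvester equation, and we control its solutions by analyticity in the spectral parameter. Noncommutativity also affects the answer: the exponent $2/3$ is lost for $m\geq2$ because a matrix with a small square need not be small.

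Section~\ref{s2} collects the required facts on Weyl--Titchmarsh and Green's matrices. Section~\ref{s3} proves a three-site criterion for reflectionless coefficients on an arbitrary Borel set. Section~\ref{s4} derives estimates from the trace formulas and the Sylvester equation. The positive assertions of Theorem~\ref{t1.2} are proved in Section~\ref{s5}, and the examples showing their optimality are constructed in Section~\ref{s6}.

\section{Weyl--Titchmarsh and Green's Matrices}\label{s2}

In this section we fix notation and derive the identities used later.

\begin{hypothesis}\label{h2.1}
Let $A(k)>0$ and $B(k)=B(k)^*$, $k\in\bbZ$, be $m\times m$ matrices that are bounded uniformly in $k$, and let $H$ be given by \eqref{1.1}.
\end{hypothesis}

We write $\Re F=(F+F^*)/2$, $\Im F=(F-F^*)/(2i)$, and $F^\sharp(z)=F(\bar z)^*$. For real $\lambda$, $F(\lambda)$ means $F(\lambda+i0)$. The compression of $H$ to the sites in an interval $J$ is denoted by $H_J$.

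The following facts can be found in \cite[Sect.\ 2]{CGR05}. The half-lattice Weyl--Titchmarsh matrices
\begin{equation}\label{2.1}
\begin{split}
M_+(z,k)&=A(k)\,(H_{(k,\infty)}-z)^{-1}(k+1,k+1)\,A(k),\\
M_-(z,k)&=B(k)-z-A(k-1)\,(H_{(-\infty,k)}-z)^{-1}(k-1,k-1)\,A(k-1)
\end{split}
\end{equation}
satisfy $M_\pm=M_\pm^\sharp$, $g=(M_--M_+)^{-1}$, and
\begin{equation}\label{2.2}
M_\pm(z,k+1)=B(k+1)-z-A(k)M_\pm(z,k)^{-1}A(k).
\end{equation}
The functions $\pm M_\pm$ and $g$ are Herglotz matrices whose boundary values exist and are invertible a.e. We put
\[
N=\tfrac12(M_++M_-),\quad V(\lambda,k)=\Im N(\lambda,k),\quad
\Pi_\pm(\lambda,k)=\pm\Im M_\pm(\lambda,k)\geq0,
\]
and $\Pi=\Pi_++\Pi_-=\Im(-g^{-1})$. Then $\Pi_\pm=\frac12\Pi\pm V$, and hence $\|V\|\leq\frac12\|\Pi\|$. By \eqref{2.1}, the measures in the Herglotz representations of $M_+$ and $-M_-$ have total masses $A(k)^2$ and $A(k-1)^2$. Therefore
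\begin{equation}\label{2.3}
A(k)^2\geq\frac1\pi\int_\bbR d\lambda\,\Pi_+(\lambda,k),\qquad
A(k-1)^2\geq\frac1\pi\int_\bbR d\lambda\,\Pi_-(\lambda,k).
\end{equation}
The logarithm is cut along the negative imaginary axis. We recall from \cite{GT00} that
\begin{equation}\label{2.4}
0\leq\Im(\ln F)\leq\pi I\quad\text{if $F$ is invertible and }\Im F\geq0.
\end{equation}

We next introduce a measure of reflection that does not depend on the site. For $m=1$ it is a function of the spectral reflection probability of \cite{BRS10}.

\begin{definition}\label{d2.2}
Let
\[
D(\lambda,k)=M_+(\lambda,k)-M_-(\lambda,k)^*=-\Re(g(\lambda,k)^{-1})+2iV(\lambda,k).
\]
We denote by $r(\lambda,k)$ the smallest $t\in[0,1]$ such that
\[
|(u,Dv)|\leq t\,(u,\Pi_-u)^{1/2}(v,\Pi_+v)^{1/2},\quad u,v\in\bbC^m,
\]
and we put $r(\lambda,k)=1$ if there is no such $t$.
\end{definition}

\begin{lemma}\label{l2.3}
Assume Hypothesis~\ref{h2.1}. Then for a.e.\ $\lambda$, $r(\lambda,k)=r(\lambda)$ is independent of $k$, and for all $k\in\bbZ$,
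\[
\big\|\Xi(\lambda,k)-\tfrac12I\big\|\leq r(\lambda),\qquad \|V(\lambda,k)\|\leq r(\lambda)\|\Pi(\lambda,k)\|.
\]
\end{lemma}
\begin{proof}
Let $P_\pm=M_\pm(\lambda,k)^{-1}A(k)$. By \eqref{2.2},
\[
D(\lambda,k+1)=P_-^*D(\lambda,k)P_+,\qquad \Pi_\pm(\lambda,k+1)=P_\pm^*\Pi_\pm(\lambda,k)P_\pm,
\]
which proves the first assertion. The inequalities are trivial if $r=1$. If $r<1$, then $|(v,Dv)|\leq\frac r2(v,\Pi v)$. Taking the imaginary part gives the bound on $V$. Taking the real part shows that the numerical range of $-g^{-1}$, and hence that of $g$, lies in the sector of half-angle $\varphi=\arctan(r/2)$ about the positive imaginary axis. Applying \eqref{2.4} to $e^{\pm i(\pi/2-\varphi)}g$ yields $\|\Xi-\frac12I\|\leq\varphi/\pi\leq r$.
\end{proof}

Now take $0$ as the reference site. Let $\theta(z,\cdot)$ and $\phi(z,\cdot)$ be the matrix solutions of the difference equation $H\psi=z\psi$ with
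\[
\theta(z,0)=I,\quad\theta(z,1)=0,\qquad\phi(z,0)=0,\quad\phi(z,1)=A(0)^{-1}.
\]
Suppressing $z$, one has (cf.\ \cite[Sect.\ 2]{CGR05})
\begin{equation}\label{2.5}
g(k)=[\theta(k)-\phi(k)M_+(0)]\,g(0)\,[\theta(k)-\phi(k)M_-(0)]^\sharp.
\end{equation}
For $k\neq0$ let $n(k)=\phi(k)^{-1}\theta(k)$. This rational function is given by the formula \eqref{2.1} for $M_\pm(z,0)$, $\pm k>0$, with the half-lattice replaced by the sites strictly between $0$ and $k$. In particular, $n=n^\sharp$. Inserting $M_\pm=N\mp\frac12g^{-1}$ into \eqref{2.5} gives the quadratic identity
\begin{equation}\label{2.6}
W(k)g(0)W(k)=\tfrac14g(0)^{-1}+\phi(k)^{-1}g(k)\phi^\sharp(k)^{-1},\qquad W(k)=n(k)-N(0).
\end{equation}
On the real axis, $\Im W(k)=-V(\,\cdot\,,0)$ for every $k\neq0$.

Finally, consider three sites $-p,0,q$, where $p,q\in\bbN$. Define
\[
Y(z)=n(z,q)-n(z,-p),\qquad
\chi(z,k)=\begin{cases}\theta(z,k)-\phi(z,k)n(z,q),&0\leq k\leq q,\\
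\theta(z,k)-\phi(z,k)n(z,-p),&-p\leq k\leq0.\end{cases}
\]
We regard $\chi(z)$ as the column with blocks $\chi(z,k)$, $-p<k<q$. The poles of $Y$ and $\chi$ are eigenvalues of $H_{(-p,0)}\oplus H_{(0,q)}$. One has $\chi(z,0)=I$ and $\chi(z,-p)=\chi(z,q)=0$. The column $(H_{(-p,q)}-z)\chi(z)$ equals $-Y(z)$ at the site $0$ and vanishes elsewhere. Consequently,
\begin{equation}\label{2.7}
Y(z)=-\big[(H_{(-p,q)}-z)^{-1}(0,0)\big]^{-1},\qquad \Im Y(z)=(\Im z)\,\chi(z)^*\chi(z).
\end{equation}
The Wronskian $\phi^\sharp(k)A(k)\psi(k+1)-\phi^\sharp(k+1)A(k)\psi(k)$ is independent of $k$ for every solution $\psi$. Applying this to the two solutions that make up $\chi$, one obtains
\begin{equation}\label{2.8}
\beta(z):=\begin{pmatrix}I\\ \phi^\sharp(z,-p)^{-1}\\ \phi^\sharp(z,q)^{-1}\end{pmatrix}
=\begin{pmatrix}I\\ -A(-p)\chi(z,1-p)\\ A(q-1)\chi(z,q-1)\end{pmatrix}.
\end{equation}

\section{Reflectionless Matrix-Valued Jacobi Operators}\label{s3}

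The result of this section requires no assumption on the spectrum. For $m=1$ it goes back to \cite{GKT96} and \cite{SY97}. For $m\geq2$, the equivalence of $(ii)$ and $(iii)$ below is proved in \cite{CGR05} when $\calE=\sigma(H)$ is an interval, and is asserted in \cite[Remark 5.6]{CGR05} for homogeneous spectra.

\begin{theorem}\label{t3.1}
Assume Hypothesis~\ref{h2.1} and let $\calE\subseteq\bbR$ be a Borel set. Then the following are equivalent. \\
$(i)$ For three distinct $k\in\bbZ$, $\Xi(\lambda,k)=\frac12I$ for a.e.\ $\lambda\in\calE$. \\
$(ii)$ For all $k\in\bbZ$, $\Xi(\lambda,k)=\frac12I$ for a.e.\ $\lambda\in\calE$. \\
$(iii)$ For all $k\in\bbZ$, $M_+(\lambda,k)=M_-(\lambda,k)^*$ for a.e.\ $\lambda\in\calE$; that is, $r=0$ a.e.\ on $\calE$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l2.3}, it suffices to show that $(i)$ implies $D(\lambda,0)=0$ a.e.\ on $\calE$, where the three sites have been translated to $-p,0,q$. Write $g$ and $V$ for the values at the site $0$.

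For a.e.\ $\lambda\in\calE$, the Green's matrices at the three sites are skew-adjoint. The real part of \eqref{2.6} therefore reads
\[
Vg\,\Re W(k)+\Re W(k)\,gV=0,\qquad k=-p,\,q.
\]
Subtracting these equations and multiplying by $g$ from the right gives
\[
(Vg)(Yg)+(Yg)(Vg)=0.
\]
Let $\Delta(z)$ be the determinant of the linear map $X\mapsto XY(z)g(z)+Y(z)g(z)X$ on $\bbC^{m\times m}$. It is a polynomial in the entries of the Herglotz matrices $Y$ and $g$, and hence a quotient of bounded analytic functions in $\bbC_+$. By \eqref{2.7}, $Y(z)g(z)\to-I$ as $z\to\infty$, so $\Delta\not\equiv0$. Thus $\Delta(\lambda)\neq0$ a.e., and $V=0$ a.e.\ on $\calE$. Since also $\Re(g^{-1})=0$ there, $D(\lambda,0)=0$.
\end{proof}

\section{Trace Formulas and a Sylvester Equation}\label{s4}

In this section we make the preceding argument quantitative. A map $H\mapsto aH+b$ with $a>0$ multiplies $\|H-H_0\|$, $\ve(k)$, and $E_+-E_-$ by $a$. We may therefore take $E_\pm=\pm2$, so that $H_0=S^++S^-$.

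\begin{hypothesis}\label{h4.1}
Assume Hypothesis~\ref{h2.1} and $\sigma(H)\subseteq[-2,2]$.
\end{hypothesis}

We put $\delta=\|H-H_0\|\leq4$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $m$, and integrals are taken over $(-2,2)$. We write
\[
z=w+w^{-1},\quad|w|<1,\qquad s=w^{-1}-w=(z^2-4)^{1/2}.
\]
For $\lambda=2\cos\vt$, $0<\vt<\pi$, the boundary values are $w=e^{-i\vt}$ and $s=i|s|=2i\sin\vt$. For $H_0$ one has $g=-s^{-1}I$ and
\begin{equation}\label{4.1}
\phi(\lambda,k)=\frac{\sin k\vt}{\sin\vt}I,\qquad
\theta(\lambda,k)=\cos(k\vt)I-\frac\lambda2\phi(\lambda,k).
\end{equation}

Under Hypothesis~\ref{h4.1}, $\Xi=0$ for $\lambda<-2$ and $\Xi=I$ for $\lambda>2$. The exponential Herglotz representation of $g$ (see \cite{GT00}) and the asymptotics $-sg\to I$ at infinity give
\begin{equation}\label{4.2}
g(z,k)=-s^{-1}e^{\gamma(z,k)},\qquad
\gamma(z,k)=\int d\lambda\,\frac{\Xi(\lambda,k)-\frac12I}{\lambda-z}.
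\end{equation}
Expanding at infinity yields the trace formulas of \cite[Theorem 4.2]{CGR05},
\begin{equation}\label{4.3}
\begin{split}
B(k)&=-\int d\lambda\,\big[\Xi(\lambda,k)-\tfrac12I\big],\\
A(k-1)^2+A(k)^2+\tfrac12B(k)^2&=2I-\int d\lambda\,\lambda\big[\Xi(\lambda,k)-\tfrac12I\big].
\end{split}
\end{equation}
For $\lambda\in(-2,2)$ we have $\Im\gamma=\pi(\Xi-\frac12I)$, and we define
\[
\eta_k(\lambda)=\|\gamma(\lambda,k)\|,\qquad
\zeta_k(\lambda)=\big\|\Xi(\lambda,k)-\tfrac12I\big\|+\eta_k(\lambda)^2.
\]
The weak-$L^1$ and $L^2$ bounds for the Hilbert transform, applied to each matrix entry, together with $\|\Xi-\frac12I\|\leq\frac12$, imply
\begin{equation}\label{4.4}
|\{\eta_k>t\}|\leq C\ve(k)/t,\quad t>0,\qquad\int d\lambda\,\zeta_k\leq C\ve(k).
\end{equation}
Let $\calG_k=\{\lambda\in(-2,2)\,|\,\eta_k(\lambda)\leq1/4\}$. We put $\omega_k(\lambda)=\|V(\lambda,k)\|$ on $\calG_k$, and $\omega_k=0$ elsewhere.

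\begin{lemma}\label{l4.2}
Assume Hypothesis~\ref{h4.1}. Then, a.e.\ on $(-2,2)$,
\[
\omega_k\leq2,\qquad\omega_k\leq3r,\qquad r\leq12(\eta_k+\omega_k/|s|).
\]
\end{lemma}
\begin{proof}
Off $\calG_k$ this is trivial. On $\calG_k$ we have $-g^{-1}=i|s|e^{-\gamma}$ and $\|e^{-\gamma}-I\|\leq\frac43\eta_k\leq\frac13$. Thus $\frac23|s|I\leq\Pi\leq\frac43|s|I$, which gives the first two bounds. Moreover, $\|D\|\leq2|s|\eta_k+2\omega_k$. If $\omega_k\leq|s|/6$, then $\Pi_\pm\geq\frac16|s|I$, and hence $r\leq6\|D\|/|s|$. Otherwise $r\leq1\leq6\omega_k/|s|$.
\end{proof}

The trace formulas control only the sum $A(k-1)^2+A(k)^2$. As in \cite{GKT96} and \cite{CGR05}, we separate its two terms by means of the half-lattice spectral measures.

\begin{lemma}\label{l4.3}
Assume Hypothesis~\ref{h4.1}. Then
\begin{equation}\label{4.5}
\delta\leq C\sup_{k\in\bbZ}\bigg(\ve(k)+\int d\lambda\,\omega_k\bigg),
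\qquad\text{and hence}\qquad\delta\leq C\int d\lambda\,r.
\end{equation}
\end{lemma}
\begin{proof}
Since $\ve(k)\leq2$, \eqref{4.3} gives
\begin{equation}\label{4.6}
\|B(k)\|\leq\ve(k),\qquad\|A(k-1)^2+A(k)^2-2I\|\leq3\ve(k).
\end{equation}
On $\calG_k$ one has $\Pi\geq|s|(I-\Re\gamma-\eta_k^2I)$. Off $\calG_k$ one has $|s|\,\|I-\Re\gamma\|\leq C\eta_k^2$. By \eqref{4.4},
\[
\int_{\calG_k}d\lambda\,\Pi\geq\int d\lambda\,|s|(I-\Re\gamma)-C\ve(k)I.
\]
Here $\int d\lambda\,|s|=2\pi$. Also, $\mathrm{p.v.}\int d\lambda\,|s(\lambda)|(t-\lambda)^{-1}=\pi t$ for $|t|<2$. The skew-symmetry of the Hilbert transform therefore gives
\[
\int d\lambda\,|s|\Re\gamma=\pi\int dt\,t\big[\Xi(t,k)-\tfrac12I\big],
\]
which has norm at most $2\pi\ve(k)$. By \eqref{2.3} and $\Pi_\pm=\frac12\Pi\pm V$, both $A(k)^2$ and $A(k-1)^2$ are bounded from below by
\[
\bigg(1-C\ve(k)-\frac1\pi\int d\lambda\,\omega_k\bigg)I.
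\]
Then \eqref{4.6} supplies the corresponding upper bound for $A(k)^2$. Since $\|A(k)-I\|\leq\|A(k)^2-I\|$ and $\delta\leq\sup_k\|B(k)\|+2\sup_k\|A(k)-I\|$, the first inequality follows. The second follows from Lemmas~\ref{l2.3} and~\ref{l4.2}.
\end{proof}

In the next two lemmas we fix sites $-p,0,q$ and write
\[
V=V(\,\cdot\,,0),\qquad\eta=\max(\eta_{-p},\eta_0,\eta_q),\qquad\zeta=\zeta_{-p}+\zeta_0+\zeta_q.
\]
It will be important that the constants do not depend on $p$ and $q$.

\begin{lemma}\label{l4.4}
Assume Hypothesis~\ref{h4.1}. For a.e.\ $\lambda\in(-2,2)$ the following holds. \\
$(i)$ If $\eta(\lambda)\leq1/8$, there is a $3m\times3m$ matrix $F$ such that
\begin{equation}\label{4.7}
VY+YV=\beta^*F\beta,\qquad\|F\|\leq C(\eta\omega_0+\zeta)\leq C'\eta.
\end{equation}
$(ii)$ If $\|\beta(\lambda)\|\leq K$ and one of $\pm Y(\lambda)$ is at least $K^{-1}I$, then $\omega_0(\lambda)\leq C(K)\zeta(\lambda)$.
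\end{lemma}
\begin{proof}
Let $k\in\{-p,q\}$ and write $\gamma_k=\gamma(\lambda,k)$. By \eqref{4.2}, the identity \eqref{2.6} becomes
\begin{equation}\label{4.8}
We^{\gamma_0}W=-\tfrac14|s|^2e^{-\gamma_0}+\phi^{-1}e^{\gamma_k}(\phi^*)^{-1}.
\end{equation}
Here $W=U-iV$ with $U=U^*$, and $\|V\|=\omega_0\leq2$. Put $\Gamma=e^{\gamma_0}-I$, so that $\|\Gamma\|\leq2\eta\leq1/4$. Then
\[
|(v,W\Gamma Wv)|\leq\tfrac14(\|Uv\|+2\|v\|)^2\leq\tfrac12\|Uv\|^2+2\|v\|^2.
\]
Since $\Re(W^2)=U^2-V^2$, the real part of \eqref{4.8} and the definition of $\beta$ yield $\|Uv\|\leq C\|\beta v\|$.

We now take the imaginary part of \eqref{4.8}. The imaginary parts of $e^{\pm\gamma_0}$ and $e^{\gamma_k}$ have norm at most $\pi\zeta$. Furthermore, $\Im(W^2)=-(UV+VU)$ and
\[
W\Gamma W=U\Gamma U-i(V\Gamma U+U\Gamma V)-V\Gamma V,\qquad\Im(U\Gamma U)=U(\Im\Gamma)U.
\]
Hence
\[
|(u,(UV+VU)v)|\leq C(\eta\omega_0+\zeta)\|\beta u\|\,\|\beta v\|,\quad u,v\in\bbC^m.
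\]
The matrices $U$ for $k=q$ and $k=-p$ differ by $Y$, so the same bound holds for $VY+YV$. This is \eqref{4.7}; its last inequality uses $\zeta\leq C\eta$.

In the situation of $(ii)$, the formula $V=\pm\int_0^\infty dt\,e^{\mp tY}(VY+YV)e^{\mp tY}$ and \eqref{4.7} give $\omega_0\leq CK^3(\eta\omega_0+\zeta)$ if $\eta\leq1/8$. When $\eta$ is below a threshold depending on $K$, the term $\eta\omega_0$ can be absorbed. Otherwise $\omega_0\leq2\leq C(K)\eta^2\leq C(K)\zeta$.
\end{proof}

When $Y(\lambda)$ is indefinite, we estimate the solution of \eqref{4.7} by passing to complex energies.

\begin{lemma}\label{l4.5}
Assume Hypothesis~\ref{h4.1} and let $\varrho,\kappa>0$. Suppose that
\begin{equation}\label{4.9}
\chi(z)^*\chi(z)\geq\kappa\,\beta(z)^*\beta(z),\qquad|z|<\varrho,\;z\notin\bbR,
\end{equation}
and that $H_{(-p,0)}\oplus H_{(0,q)}$ has at most $\nu$ eigenvalues in $(-\varrho,\varrho)$. Then there is a set $Z$ of at most $(\nu+1)(m^2+1)$ points, contained in the convex hull of $\sigma(H_{(-p,q)})$, such that for a.e.\ $\lambda\in(-2,2)$ with $|\lambda|\leq\varrho/2$,
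\[
\omega_0(\lambda)\leq C(m,\nu)\,\eta(\lambda)\bigg(1+\frac1{\kappa d(\lambda)}\bigg),\qquad
d(\lambda)=\min(\varrho,\dist(\lambda,Z)).
\]
\end{lemma}
\begin{proof}
Let $\calL(z)F$ denote the solution $X$ of
\[
XY(z)+Y(z)X=\beta^\sharp(z)F\beta(z).
\]
Then $\calL$ is a rational function whose values are linear maps between matrix spaces. Let $|z|<\varrho$ and $y=\Im z>0$. Since $\Im Y(z)\geq yI$,
\[
\calL(z)F=-i\int_0^\infty dt\,e^{itY(z)}\beta(\bar z)^*F\beta(z)e^{itY(z)}.
\]
By \eqref{2.7} and \eqref{4.9},
\[
\frac d{dt}\big\|e^{itY(z)}v\big\|^2\leq-2\kappa y\big\|\beta(z)e^{itY(z)}v\big\|^2,
\]
so that $\int_0^\infty dt\,\|\beta(z)e^{itY(z)}v\|^2\leq\|v\|^2/(2\kappa y)$. The same bound holds for $\beta(\bar z)e^{-itY(\bar z)}v$, and $Y(\bar z)=Y(z)^*$. The Cauchy--Schwarz inequality and the symmetry $\calL(\bar z)F=(\calL(z)F^*)^*$ now give
\begin{equation}\label{4.10}
\|\calL(z)\|\leq(2\kappa|\Im z|)^{-1},\qquad|z|<\varrho,\;z\notin\bbR.
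\end{equation}

We next locate the real poles of $\calL$. The eigenvalues of $H_{(-p,0)}\oplus H_{(0,q)}$ divide $(-\varrho,\varrho)$ into at most $\nu+1$ open intervals. On each of them $Y$ and $\beta$ are analytic, and $Y'=\chi^*\chi\geq I$. Hence the ordered eigenvalues $\mu_j$ of $Y$ are strictly increasing there, and each sum $\mu_i+\mu_j$ vanishes at most once. Let $Z$ consist of the dividing points and these zeros. Then $\calL$ is analytic in $\{|z|<\varrho\}\backslash Z$. The set $Z$ lies in the convex hull of $\sigma(H_{(-p,q)})$, since that hull contains the spectra of all compressions of $H_{(-p,q)}$, and $Y$ is definite outside it by \eqref{2.7}.

By \eqref{4.10}, the poles in $Z$ are simple, with residues of norm at most $(2\kappa)^{-1}$. Subtracting the principal parts leaves a function $\calL_1$ that is analytic in $|z|<\varrho$ and satisfies $\|\calL_1(z)\|\leq(\#Z+1)/(2\kappa|\Im z|)$. On the circle $|z|=\varrho_1=3\varrho/4$ one has $|\varrho_1^2-z^2|=2\varrho_1|\Im z|$. The maximum principle, applied to $(\varrho_1^2-z^2)\calL_1(z)$, gives $\|\calL_1(\lambda)\|\leq C(m,\nu)/(\kappa\varrho)$ for $|\lambda|\leq\varrho/2$. Thus $\|\calL(\lambda)\|\leq C(m,\nu)/(\kappa d(\lambda))$.

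If $\eta\leq1/8$, the assertion follows from \eqref{4.7}. Otherwise $\omega_0\leq2\leq16\eta$.
\end{proof}

We shall integrate these bounds with the following elementary fact.

\begin{lemma}\label{l4.6}
Let $\eta,f\geq0$ be measurable on $J\subseteq\bbR$, with $|\{\eta>t\}|\leq\ve/t$ and $|\{f<t\}|\leq bt^a$ for all $t>0$, where $a,b,\ve>0$. Then, for $t,h>0$,
\begin{gather*}
|\{\eta/f>t\}|\leq2b^{1/(1+a)}(\ve/t)^{a/(1+a)},\\
\int_Jd\lambda\,\min(h,\eta/f)\leq2(1+a)(bh)^{1/(1+a)}\ve^{a/(1+a)}.
\end{gather*}
\end{lemma}
\begin{proof}
Use $\{\eta/f>t\}\subseteq\{f<x\}\cup\{\eta>tx\}$ with $x^{1+a}=\ve/(bt)$. Then integrate over $0<t<h$.
\end{proof}

\section{Borg-Type Theorems for Matrix-Valued Jacobi Operators}\label{s5}

In this section we prove the positive assertions of Theorem~\ref{t1.2}, beginning with uniqueness.

\begin{theorem}\label{t5.1}
Assume Hypothesis~\ref{h4.1} and let $\calE\subseteq[-2,2]$ be a Borel set. If $\Xi(\,\cdot\,,k)=\frac12I$ a.e.\ on $\calE$ for three distinct $k$, then
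\[
\|H-H_0\|\leq C(m)\,|[-2,2]\backslash\calE|.
\]
In particular, $H=H_0$ if $\ve(k)=0$ at three distinct sites.
\end{theorem}
\begin{proof}
By Theorem~\ref{t3.1}, $r=0$ a.e.\ on $\calE$. Since $r\leq1$, the claim follows from \eqref{4.5}.
\end{proof}

\begin{remark}\label{r5.2}
With $\calE=\sigma(H)$, this bounds the distance from a reflectionless operator to $H_0$ by the total length of its gaps. It extends, with a different constant, the upper bounds of \cite{Go17} for scalar periodic operators. An extension to the reflectionless case was suggested in \cite{Go17}.
\end{remark}

Next we turn to approximate data at finitely many sites.

\begin{theorem}\label{t5.3}
Assume Hypothesis~\ref{h4.1}, and let $\Lambda\subset\bbZ$ be a finite set of at least three sites. Then $\|H-H_0\|\leq C(m,\Lambda)\,\ve_\Lambda^{\alpha(m,\Lambda)}$.
\end{theorem}
\begin{proof}
In this proof the constants also depend on $\Lambda$. Write $\ve=\ve_\Lambda$ and $\eta=\max_{k\in\Lambda}\eta_k$, so that $|\{\eta>t\}|\leq C\ve/t$. By Theorem~\ref{t5.1} and $\delta\leq4$, we may assume that $\ve$ is positive and small. After a translation, $\Lambda$ contains sites $-p,0,q$.

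Since $\|A(k)\|\leq2$, \eqref{2.8} shows that \eqref{4.9} holds with $\kappa=1/9$. Lemma~\ref{l4.5} with $\varrho=4$ and Lemma~\ref{l4.2} give
\begin{equation}\label{5.1}
r\leq\min\big(1,C\eta/(|s|d)\big)\quad\text{a.e.\ on }(-2,2),
\end{equation}
where the number of points of $Z$ is bounded in terms of $m$ and $\Lambda$.

Since $|s|d\geq c\dist(\lambda,Z\cup\{-2,2\})^{3/2}$, Lemma~\ref{l4.6} with $a=2/3$ and \eqref{4.5} yield the preliminary bound $\delta\leq C\ve^{2/5}$. Thus $\delta$ is small. The compression of $H_0$ to $(-p,q)$ has its spectrum in a compact subset of $(-2,2)$. Hence $Z\subset[-2+2c_0,2-2c_0]$ for some $c_0=c_0(\Lambda)>0$.

Put $J=[-2+c_0,2-c_0]$. Off $J$ we have $d\geq c_0$, and on $J$ we have $|s|\geq c$. Applying Lemma~\ref{l4.6} to \eqref{5.1}, first with $f=|s|$, $a=2$, and then with $f=d$, $a=1$, we obtain
\begin{equation}\label{5.2}
\int_{(-2,2)\backslash J}d\lambda\,r\leq C\ve^{2/3},\qquad\int_Jd\lambda\,r\leq C\ve^{1/2}.
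\end{equation}
By \eqref{4.5}, this proves the theorem when $\alpha=1/2$.

Now let $m=1$ and suppose that the elements of $\Lambda\ni0$ have greatest common divisor one. Then the functions $\sin k\vt$, $k\in\Lambda$, have no common zero in $(0,\pi)$. By compactness, for every $\lambda\in J$ there is a $k\in\Lambda$ with $|\sin k\vt|\geq c$. For this $k$, $\phi(\lambda,k)=\sin(k\vt)/\sin\vt+O(\delta)$. If $\eta\leq1/8$, then \eqref{4.8} gives
\[
W^2=x^2+O(\eta+\delta),\qquad x=\sin\vt\cot k\vt\in\bbR.
\]
Since $W$ is a scalar, $\omega_0^2=|\Im W|^2\leq|W-x||W+x|\leq C(\eta+\delta)$. By Lemma~\ref{l4.2}, $r\leq C(\eta^{1/2}+\delta^{1/2})$, and this is trivial if $\eta>1/8$. Together with \eqref{5.1} we get
\[
r\leq C\min(\eta^{1/2},\eta/d)+C\min(\delta^{1/2},\eta/d)\quad\text{a.e.\ on }J.
\]
By Lemma~\ref{l4.6}, the first minimum exceeds $t$ on a set of measure at most $C\min(\ve/t^2,(\ve/t)^{1/2})$. Splitting the $t$-integral at $t=\ve^{1/3}$ shows that its integral is at most $C\ve^{2/3}$. By the same lemma, the integral of the second minimum is at most $C\ve^{1/2}\delta^{1/4}$. In view of \eqref{4.5} and \eqref{5.2},
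\[
\delta\leq C\ve^{2/3}+C\ve^{1/2}\delta^{1/4},
\]
which implies $\delta\leq C\ve^{2/3}$.
\end{proof}

Data at all sites give a Lipschitz estimate, and no information on the spectrum is needed. Let $\Xi_0$ denote the phase for $H_0=S^++S^-$. It equals $0$, $\frac12I$, and $I$ on $(-\infty,-2)$, $(-2,2)$, and $(2,\infty)$, respectively.

\begin{theorem}\label{t5.4}
Assume Hypothesis~\ref{h2.1}. Then
\[
\|H-H_0\|\leq C(m)\sup_{k\in\bbZ}\int_\bbR d\lambda\,\|\Xi(\lambda,k)-\Xi_0(\lambda)\|.
\]
\end{theorem}
\begin{proof}
Denote the supremum by $\ve$. We first assume Hypothesis~\ref{h4.1}, so that $\ve=\ve_\bbZ$. By Theorem~\ref{t5.3} with $\Lambda=\{-1,0,1\}$, we may assume that $\delta$ is positive and small. It suffices to prove
\begin{equation}\label{5.3}
\int d\lambda\,\omega_0\leq C\big(\ve+(\ve\delta)^{1/2}\big).
\end{equation}
Indeed, the same bound then holds at every site, and \eqref{4.5} gives $\delta\leq C\ve$.

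Let $L=\lfloor c_1/\delta\rfloor\geq100$, where $c_1\in(0,1)$ is a small absolute constant to be fixed below. For $|\lambda|\leq1$, the one-step transfer matrix of $H_0$ is similar to a unitary matrix, with a uniformly bounded condition number. The one-step transfer matrices of $H$ at a bounded energy $z$ differ from it by $O(\delta+|z-\lambda|)$, and likewise for the inverses. Expanding the products shows the following about transfer matrices of $H$ over at most $L$ steps in either direction:
\begin{itemize}
\item[(a)] for $z=\lambda\in[-1,1]$, they differ from those of $H_0$ by $O(c_1)$;
\item[(b)] for $|z|\leq10/L$, they are bounded by an absolute constant.
\end{itemize}
We split $(-2,2)$ into three regions.

\emph{The region $1\leq|\lambda|<2$.} Take $p=q=1$. Then $Y=\lambda-B(0)$ and $\|\beta\|\leq3$. By Lemma~\ref{l4.4}\,$(ii)$ and \eqref{4.4}, this region contributes at most $C\ve$.

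\emph{The region $5/L\leq|\lambda|\leq1$.} Take $p=q\leq L$. For $H_0$, \eqref{4.1} gives $Y=2\sin\vt\cot(p\vt)I$. If $|\sin2p\vt|\geq1/2$, then $|\sin p\vt|$ and $|\cos p\vt|$ are at least $1/4$. By (a), we can fix $c_1$ so that Lemma~\ref{l4.4}\,$(ii)$ applies to all such $p$ with an absolute constant $K$. Since $|\sin2\vt|=|\lambda|\sin\vt\geq4/L$,
\[
\sum_{p=1}^L\sin^2(2p\vt)\geq\frac L2-\frac1{2|\sin2\vt|}\geq\frac{3L}8.
\]
Thus $|\sin2p\vt|\geq1/2$ for at least $L/6$ values of $p\in\{1,\dots,L\}$. Averaging over these values gives
\[
\omega_0\leq\frac CL\sum_{p=1}^L(\zeta_{-p}+\zeta_0+\zeta_p).
\]
By \eqref{4.4}, this region also contributes at most $C\ve$.

\emph{The region $|\lambda|\leq5/L$.} Take $p=q=L$ and $\varrho=10/L$. By (b), for $|z|<\varrho$ and $0\leq k<L$,
\[
\|\chi(z,k)v\|^2+\|\chi(z,k+1)v\|^2\geq c\big(\|v\|^2+\|\chi(z,L-1)v\|^2\big),
\]
and similarly to the left of $0$. Summing over $k$ and using \eqref{2.8}, we obtain \eqref{4.9} with $\kappa=cL$. The eigenvalues of $H_{(0,L)}$ and $H_{(-L,0)}$ lie within $\delta\leq1/L$ of the numbers $2\cos(\pi j/L)$, $0<j<L$, each counted $m$ times. Hence we may take $\nu=Cm$.

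Since $Ld\leq10$, Lemma~\ref{l4.5} gives $\omega_0\leq\min(2,C\eta/(Ld))$. In the present region, $|\{Ld<t\}|\leq Ct/L$. By Lemma~\ref{l4.6} with $a=1$, the contribution is at most $C(\ve/L)^{1/2}\leq C(\ve\delta)^{1/2}$. This proves \eqref{5.3}.

It remains to treat the case $R=\|H\|>2$. Formulas \eqref{4.2} and \eqref{4.3} remain valid if $\frac12I$ is replaced by $\Xi_0$ and the integrals are taken over $(-R,R)$. Hence $\|B(k)\|\leq\ve$ and
\[
\|AS^++A^-S^-\|^2\leq2\sup_k\|A(k-1)^2+A(k)^2\|\leq4+2R\ve.
\]
Thus $R\leq\ve+(4+2R\ve)^{1/2}$, which implies $R\leq2+4\ve$. We apply the case already proved, after rescaling, to the interval $[-R,R]$. For this interval the quantities \eqref{1.2} are at most $\ve+R-2\leq5\ve$. Its constant operator is at distance $R-2\leq4\ve$ from $S^++S^-$. This completes the proof.
\end{proof}

\section{Optimality of the Borg-Type Theorems}\label{s6}

In this last section we prove the remaining assertions of Theorem~\ref{t1.2}, again with $E_\pm=\pm2$.

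We use the matrix version of Favard's theorem \cite[Sect.\ 2.2]{DPS08} in the following form. Let $\Omega$ be an $m\times m$ matrix measure on $[-2,2]$ of total mass $I$, with a density that is positive definite a.e. Then $\int d\Omega(\lambda)(\lambda-z)^{-1}$ is the corner entry of the resolvent of a half-lattice Jacobi operator with positive definite off-diagonal coefficients and spectrum $[-2,2]$. Its first $j$ diagonal and first $j$ off-diagonal coefficients are determined by the moments of $\Omega$ of order at most $2j$.

We also note that a bounded analytic function $F=F^\sharp$ on $\bbC\backslash[-2,2]$ that vanishes at infinity is the Cauchy transform of $\pi^{-1}\Im F(\lambda)\,d\lambda$, by Cauchy's formula.

\begin{theorem}\label{t6.1}
For all $m,q\in\bbN$ there is an operator $H\neq H_0$ satisfying Hypothesis~\ref{h2.1} such that $\sigma(H)=[-2,2]$ and $\ve(0)=\ve(q)=0$.
\end{theorem}
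\begin{proof}
By taking direct sums we may assume $m=1$. Fix $0<t<1$ and define, for $|w|<1$,
\[
Q_0=\frac{1+w^{2q}}{1-w^{2q}},\qquad Q=(1-t^2+t^2Q_0^2)^{1/2},\qquad R=Q-tQ_0.
\]
Since $\Re Q_0>0$, the principal root is analytic and $\Re Q>0$. Hence $R=(1-t^2)/(Q+tQ_0)$ has positive real part. Taking real parts in $(1-t^2)R^{-1}-R=2tQ_0$ shows that $|R|<1$. Moreover, $R=1-t+O(w^2)$ as $w\to0$. Therefore
\[
h(z)=\tfrac12s(1+R)-\big(1-\tfrac t2\big)z
\]
is bounded and analytic off $[-2,2]$, vanishes at infinity, and satisfies $h=h^\sharp$ and $\Im h(\lambda)\geq|s|/2$. By Favard's theorem, we can choose the coefficients $A(k)$, $B(k)$, $k<0$, and $B(0)=0$ so that $M_-(z,0)=-z-h(z)$ and $\sigma(H_{(-\infty,0)})=[-2,2]$.

Put $B(k)=0$ for $0\leq k\leq q$. If $q=1$, put $A(0)=t$. If $q\geq2$, put $A(0)=A(q-1)=t^{1/2}$ and $A(k)=1$ for $0<k<q-1$. Extend the coefficients so that $H$ is invariant under the reflection $k\mapsto q-k$. Comparison with \eqref{4.1} gives
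\[
n(z,q)=\tfrac t2(sQ_0-z),\qquad\phi(z,q)^{-2}=\tfrac14s^2t^2(Q_0^2-1)=\tfrac14s^2(Q^2-1).
\]
The Schur complement of $H-z$ with respect to the sites $0$ and $q$ is a symmetric $2\times2$ matrix. Its off-diagonal entries are $\phi(z,q)^{-1}$, and both diagonal entries equal
\[
M_-(z,0)-n(z,q)=-\tfrac12s(1+Q).
\]
Its determinant is $\frac12s^2(1+Q)$, which does not vanish off $[-2,2]$. The three pieces of $H$ that remain after deleting the two sites have their spectra in $[-2,2]$. Hence $\sigma(H)\subseteq[-2,2]$, and inverting the Schur complement gives $g(z,0)=g(z,q)=-1/s$. It follows that $\sigma(H)=[-2,2]$ and $\ve(0)=\ve(q)=0$, while $A(0)\neq1$.
\end{proof}

\begin{theorem}\label{t6.2}
Let $m\in\bbN$, let $\Lambda\subset\bbZ$ be a finite set of at least three sites, and let $\alpha=\alpha(m,\Lambda)$. There are operators $H$ satisfying Hypothesis~\ref{h2.1}, with $\sigma(H)=[-2,2]$, such that $\|H-H_0\|$ is positive, $\ve_\Lambda$ is arbitrarily small, and
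\[
\|H-H_0\|\geq c(m,\Lambda)\,\ve_\Lambda^{\alpha}.
\]
\end{theorem}
\begin{proof}
We may assume $0\in\Lambda\subset[-K,K]$, $K\in\bbN$, and we let the constants depend on $\Lambda$. Let $X$ be a rational $m\times m$ matrix function of $w$, without poles in $|w|\leq1$, such that
\begin{equation}\label{6.1}
X=X^\sharp,\qquad X=O(w^{2K+2})\text{ as }w\to0,\qquad\|X\|\leq|s|/4\text{ on }|w|=1.
\end{equation}
The functions $-wI\pm X$ have imaginary part at least $\frac14|s|I$ on $(-2,2)$. The moments of their measures agree up to order $2K$ with those for $X=0$, which belong to the free half-lattice operator. By Favard's theorem, they are the corner entries of the resolvents of Jacobi operators on $(0,\infty)$ and $(-\infty,0)$, respectively. We join these operators by putting $A(-1)=A(0)=I$ and $B(0)=0$. The resulting operator $H$ satisfies
\[
M_\pm(z,0)=\tfrac12(-z\pm s)I+X,\qquad g(z,0)=-s^{-1}I.
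\]
As in the preceding proof, $\sigma(H)=[-2,2]$. Moreover, \eqref{4.1} holds for $|k|\leq K$, so \eqref{2.5} gives
\begin{equation}\label{6.2}
-sg(\lambda,k)-I=-\frac{\sin2k\vt}{\sin\vt}X+\frac{\sin^2k\vt}{\sin^2\vt}X^2,\qquad k\in\Lambda.
\end{equation}
We have $\|\Xi-\frac12I\|\leq C\|{-sg}-I\|$. This follows from the series for the logarithm if $\|{-sg}-I\|\leq1/2$, and it is trivial otherwise. So $\ve(k)$ is at most $C$ times the $L^1$-norm of \eqref{6.2}.

For a lower bound on $\delta$, let $\iota$ be the embedding of $\bbC^m$ at the site $1$, and let $z\in\bbC_+$. Since $\|{-wI}+X\|\leq2$, the operators $(H_{(0,\infty)}-z)^{-1}\iota$ and $(H_{(0,\infty)}-\bar z)^{-1}\iota$ have norm at most $(2/\Im z)^{1/2}$. The same is true for $H_0$. The second resolvent identity yields
\begin{equation}\label{6.3}
\|X(w)\|\leq2\delta/\Im z.
\end{equation}

For $\vt_0\in(0,\pi)$ and small $\tau>0$, define
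\[
f(w)=\frac18w^{2K+2}(1-w^2)\bigg(\frac\tau{1+\tau-e^{i\vt_0}w}\bigg)^3.
\]
On the unit circle, $|f|$ and $|f^\sharp|$ are at most $|s|/8$. For $w=e^{-i\vt}$, $0<\vt<\pi$, one has
\begin{equation}\label{6.4}
|f|+|f^\sharp|\leq C\bigg(\frac\tau{\tau+|\vt-\vt_0|}\bigg)^3,\qquad|f^\sharp|\leq C\tau^3.
\end{equation}
At $w_\tau=(1-\tau)e^{-i\vt_0}$ one has $|f|\geq c$, $|f^\sharp|\leq C\tau^3$, and $\Im z\geq c\tau$. Each of the following choices of $X$ satisfies \eqref{6.1}.

\emph{The case $m\geq2$.} Take $\vt_0=\pi/2$ and
\[
X=\begin{pmatrix}0&f\\f^\sharp&0\end{pmatrix}\oplus0.
\]
Then $\|X^2\|=|ff^\sharp|\leq C\tau^3$ on the circle, and $|\sin(2k\vt)/\sin\vt|\leq C|\vt-\vt_0|$. By \eqref{6.2} and \eqref{6.4}, $\ve_\Lambda\leq C\tau^2$. By \eqref{6.3} at $w_\tau$, $\delta\geq c\tau$.

\emph{The case $m=1$, $\Lambda\subset\ell\bbZ$ with $\ell\geq2$.} Take $\vt_0=\pi/\ell$ and $X=f+f^\sharp$. For $k\in\Lambda$ one has $|\sin(k\vt)/\sin\vt|\leq C|\vt-\vt_0|$. Again $\ve_\Lambda\leq C\tau^2$ and $\delta\geq c\tau$.

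\emph{The remaining case, $m=1$ and $\alpha=2/3$.} Take $\vt_0=\pi/2$ and $X=\tau(f+f^\sharp)$. Both terms in \eqref{6.2} have $L^1$-norm at most $C\tau^3$. Hence $\ve_\Lambda\leq C\tau^3$, while \eqref{6.3} gives $\delta\geq c\tau^2$.

Letting $\tau\downarrow0$ proves the theorem in all three cases.
\end{proof}

Finally, for $H=(1-\tau)H_0$, $0<\tau<1$, one has $\|H-H_0\|=\ve_\bbZ=2\tau$. Hence the exponent $1$ in Theorem~\ref{t5.4} is optimal as well. This completes the proof of Theorem~\ref{t1.2}.

\end{document}
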